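\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand\la\lambda
\newcommand\bbf{\mathbb{F}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\hh{\mathcal{H}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\reg{^{\mathrm{reg}}}
\newcommand\ls\leqslant
\newcommand\gs\geqslant

\title{A short proof of Fayers's finiteness theorem for\\ irreducible Specht modules with $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers proved that, for the Iwahori--Hecke algebras of type $A$ with $q=-1$ over a field of prime characteristic, only finitely many doubly-singular partitions label irreducible Specht modules. We deduce this directly from the branching rules, James's regularisation theorem and the hook length formula.
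\end{abstract}

\section{Introduction}

Let $\hh_n$ be the Iwahori--Hecke algebra of the symmetric group $\mathfrak S_n$ over a field $\bbf$, with parameter $q$. Each partition $\la$ of $n$ labels a \emph{Specht module} for $\hh_n$, and one would like to know when this module is irreducible. The difficult case is where $q=-1$ and $\la$ is \emph{doubly-singular}, meaning that $\la$ and its conjugate each have a repeated non-zero part. In characteristic $2$, James and Mathas \cite{jm3} showed that $(2^2)$ is the only such partition with an irreducible Specht module. Fayers \cite{f3} showed that in each prime characteristic $p$ there are only finitely many.

Fayers's proof rests on two substantial theorems. One is the classification of irreducible Specht modules at a complex $2p$th root of unity \cite{jm2,f2,l}. The other is the theorem of Fayers and Lyle \cite{fl1} on partitions with a disconnected ladder, which is proved using explicit homomorphisms, Fock space calculations with Ariki's theorem, and the decomposition numbers of Rouquier blocks. The sharper results of \cite{fl2} also depend on that theorem.

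The proof in this note needs none of this. Given a large doubly-singular partition with an irreducible Specht module, we repeatedly add all the addable nodes of one residue. This preserves irreducibility, and an estimate of hook lengths shows that the partition stays doubly-singular. Eventually we reach a Rouquier block, where counting dominoes gives a contradiction.

Several of these ideas are borrowed. Adding nodes and appealing to Rouquier blocks are techniques used in \cite{f2,fl1}. The use of a $2p$th root of unity to bound the lowest repeated part comes from \cite{f3}, and the comparison of dimensions of modules with a common composition factor is a method of \cite{f4}. Our main contribution is Proposition~\ref{stay}, which makes the two theorems above unnecessary.

Section~\ref{mainsec} sets out the background and proves the theorem. Section~\ref{remarks} gives two examples and compares the individual steps with earlier results.

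\section{The main result}\label{mainsec}

Let $q\in\bbf^\times$, and let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$; we assume that $e$ exists. We write $S^\la$ for the Specht module of Dipper and James \cite{dj}, and refer to \cite{m} for the basic theory. A partition is \emph{$e$-regular} if no non-zero part occurs $e$ or more times, and \emph{$e$-singular} otherwise. The irreducible $\hh_n$-modules are the heads $D^\la$ of the modules $S^\la$ with $\la$ $e$-regular. If $\la'$ is the conjugate of $\la$, then $S^{\la'}$ is irreducible exactly when $S^\la$ is \cite[Exercise 3.14(iii)]{m}. We shall prove the following.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{thm}[{Fayers \cite[Theorem 2.1]{f3}}]\label{main}
If $\bbf$ has prime characteristic $p$ and $q=-1$, then $S^\la$ is irreducible for only finitely many doubly-singular partitions $\la$.
\end{thm}}}
\medskip

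We identify $\la$ with its set of \emph{nodes} $(r,c)$, where $1\ls c\ls\la_r$. If $H(\la)$ denotes the product of the hook lengths of $\la$, then $\dim S^\la=|\la|!/H(\la)$. The \emph{residue} of $(r,c)$ is $c-r$ modulo $e$, and a node of residue $i$ is an \emph{$i$-node}. We form $\la^{+i}$ by adding all the addable $i$-nodes to $\la$, and $\la^{-i}$ by removing all the removable $i$-nodes. Adjacent nodes have different residues, so adding or removing an $i$-node has no effect on whether any other $i$-node is addable or removable.

Put $L(r,c)=r+(e-1)c$. The level sets of $L$ are called \emph{ladders}. Moving the nodes of $\la$ as high as possible in their ladders gives an $e$-regular partition $\la\reg$.

We quote two standard theorems. The first concerns the exact functors $E_i$ and $F_i$ of $i$-restriction and $i$-induction. For (a), see \cite[\S6.1]{m}. Part (b) belongs to the branching theory of Kleshchev, Brundan and Grojnowski--Vazirani; see \cite[Proposition 5.20 and \S\S7.1--7.2]{cr}.

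\begin{thm}\label{branch}
\begin{enumerate}
\item[(a)] In the Grothendieck group, $[F_iS^\la]$ is the sum of the $[S^\mu]$ over the partitions $\mu$ obtained by adding an $i$-node to $\la$. The same holds for $E_i$, with removing in place of adding.
\item[(b)] Let $D$ be irreducible, and let $s$ be maximal with $F_i^sD\neq0$. Then $F_i^sD$ is a direct sum of $s!$ copies of an irreducible module, and this module, together with $i$ and $s$, determines $D$. The same holds for $E_i$.
\end{enumerate}
\end{thm}

\begin{thm}[{James \cite[Theorem 6.21]{j}}]\label{regn}
The module $D^{\la\reg}$ is a composition factor of $S^\la$. If $D^\nu$ is any composition factor of $S^\la$, then $\nu$ dominates $\la\reg$.
\end{thm}

Our first two lemmas hold for any $\bbf$ and $e$.

\begin{lemma}\label{move}
Suppose $S^\la$ is irreducible, and let $i$ be a residue.
\begin{enumerate}
\item[(a)] $S^{\la^{+i}}$ and $S^{\la^{-i}}$ are irreducible.
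\item[(b)] If $\mu$ is obtained from $\la$ by replacing a removable $i$-node $\fa$ with an addable $i$-node $\fb$, then $\dim S^\la\ls\dim S^\mu$ and $L(\fb)\ls L(\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\la$ has $s$ addable $i$-nodes, then $[F_i^sS^\la]=s!\,[S^{\la^{+i}}]$ and $F_i^{s+1}S^\la=0$. So $S^{\la^{+i}}$ is irreducible by Theorem~\ref{branch}(b). The argument for $\la^{-i}$ is the same.

In (b), $\mu$ also has $s$ addable $i$-nodes, and $\mu^{+i}=\la^{+i}$. Take a composition factor $D$ of $S^\mu$ with $F_i^sD\neq0$. Then $F_i^{s+1}D=0$ and every composition factor of $F_i^sD$ is $S^{\la^{+i}}$, so $D\cong S^\la$ by Theorem~\ref{branch}(b). This gives the first inequality. By Theorem~\ref{regn}, it also shows that $\la\reg$ dominates $\mu\reg$.

If $L(\fa)\neq L(\fb)$, then $\mu\reg$ is obtained from $\la\reg$ by replacing a node $(r,c)$ in the ladder of $\fa$ with a node $(r',c')$ in the ladder of $\fb$. Dominance forces $r<r'$. Rows $r,\dots,r'$ of the $e$-regular partition $\mu\reg$ have lengths in $\{c',\dots,c-1\}$, so $r'-r+1\ls(e-1)(c-c')$. Hence $L(\fb)<L(\fa)$.
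\end{proof}

The second lemma says that if $S^\la$ is irreducible, then each removable rim $e$-hook of $\la$ lies in a single row or column. We state it using the set $B(\la)=\{\la_r-r\mid r\gs1\}$. Note that $B(\la^{-i})$ is obtained by subtracting $1$ from each $u\in B(\la)$ such that $u\equiv i\pmod e$ and $u-1\notin B(\la)$.

\begin{lemma}\label{hook}
Suppose $S^\la$ is irreducible, $x\notin B(\la)$ and $x+e\in B(\la)$. Then $B(\la)$ contains all or none of $x+1,\dots,x+e-1$.
\end{lemma}

\begin{proof}
Take a counterexample $(\la,x)$ with $|\la|$ minimal. Then $B(\la)$ contains $m$ of these integers, where $0<m<e-1$. Let $y$ be the least of them, and let $i$ be its residue. The partition $\la^{-i}$ is smaller than $\la$, and its Specht module is irreducible.

If $y>x+1$, then $(\la^{-i},x)$ is a counterexample with the same $m$. If $y=x+1$ and $y+e\in B(\la)$, then $(\la^{-i},x+1)$ is a counterexample with the same $m$. So $y=x+1$ and $y+e\notin B(\la)$.

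Write $y=\la_r-r$, so that $x+e=\la_{r-m}-(r-m)$. Then $\fa=(r,\la_r)$ is a removable $i$-node and $\fb=(r-m,\la_r+e-m)$ is an addable $i$-node. But $L(\fb)-L(\fa)=e(e-1-m)>0$, contrary to Lemma~\ref{move}(b).
\end{proof}

From now on $\bbf$ has characteristic $p$ and $q=-1$, so that $e=2$. Here is the main step.

\begin{propn}\label{stay}
Suppose $S^\la$ is irreducible and every addable node of $\la$ has residue $i$. If $\la$ is $2$-singular and $\la^{+i}$ is $2$-regular, then $\la_1,\la'_1<64p^2$.
\end{propn}

\begin{proof}
Put $l=\la'_1$. Since $\la^{+i}$ is $2$-regular, no non-zero part of $\la$ occurs three times. So $\la$ has more than $l/2$ addable nodes. Let rows $a-1$ and $a$ be the lowest two equal non-empty rows of $\la$, and let $c$ be their length. The node $\fa=(a,c)$ is removable, and it has residue $i$ because $(a-1,c+1)$ is addable. We bound $c$, $l$ and $\la_1$ in turn.

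\smallskip\noindent\textbf{Claim 1.} $c<2p$.

Let $\zeta$ be a primitive complex $2p$th root of unity. Its minimal polynomial takes the value $p$ at $-1$, so there is a homomorphism $\bbz[\zeta]\to\bbf$ with $\zeta\mapsto-1$. Localising at the kernel gives a discrete valuation ring, over which the Specht module is defined and free. A proper non-zero submodule over $\bbq(\zeta)$ would meet this lattice in a pure submodule, and so would yield a proper non-zero submodule over $\bbf$. Hence $\la$ labels an irreducible Specht module over $\bbq(\zeta)$ with parameter $\zeta$, and Lemma~\ref{hook} applies with $2p$ in place of $e$.

Put $z=c-a$, so that $z,z+1\in B(\la)$. By the choice of $a$, the set $B(\la)$ contains no two consecutive integers in the interval $[-l,z]$. Suppose $c\gs2p$. Then this interval contains $[z-2p,z]$, and in particular $z-1\notin B(\la)$. If $z+1-2p\notin B(\la)$, then $x=z+1-2p$ contradicts Lemma~\ref{hook}. Otherwise $x=z-2p$ does.

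\smallskip\noindent\textbf{Claim 2.} $l<16c^2$.

Let $\nu=\la\setminus\{\fa\}$. By the classical branching rule, the dimensions of the Specht modules obtained by adding a node to $\nu$ sum to $|\la|\dim S^\nu$. By Lemma~\ref{move}(b), more than $l/2$ of them are at least $\dim S^\la$. Therefore
\[
\frac l2<\frac{|\la|\dim S^\nu}{\dim S^\la}=\frac{H(\la)}{H(\nu)}=\prod\frac h{h-1},
\]
where $h$ runs over the hook lengths in $\la$ of the nodes directly to the left of or directly above $\fa$. The node $(a-m,c)$ has hook length at least $2m$, because the $2$-regularity of $\la^{+i}$ gives $\la_{a-m}+1\gs c+m$. The node $(a,c-m)$ has hook length at least $m+1$. Since $\bigl(\frac{2m}{2m-1}\bigr)^2\ls\frac m{m-1}$ for $m\gs2$, we get
\[
\frac l2<\prod_{m=1}^{c-1}\frac{m+1}m\,\prod_{m=1}^{a-1}\frac{2m}{2m-1}\ls 2c\sqrt{a-1}<2c\sqrt l,
\]
which proves the claim.

\smallskip
Finally, Lemma~\ref{move}(b) with $\fb=(1,\la_1+1)$ gives $\la_1+2\ls a+c\ls l+c$. So $l$ and $\la_1$ are both less than $16(c+1)^2\ls64p^2$.
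\end{proof}

The next lemma will let us arrange that all addable nodes have the same residue.

\begin{lemma}\label{start}
If $\la$ is doubly-singular, then so is at least one of $\la^{+0}$ and $\la^{+1}$.
\end{lemma}

\begin{proof}
Draw the node $(r,c)$ as the unit square with opposite corners $(r-1,c-1)$ and $(r,c)$, and consider the lattice path forming the south-east boundary of $\la$. Being doubly-singular means that this path runs straight through some lattice point $P$ vertically, and through some lattice point $Q$ horizontally. Choose $P$ and $Q$ as close as possible along the path, so that the path turns at every lattice point between them. The number of these turns is odd, so the coordinate sums of $P$ and $Q$ have the same parity $i$.

Adding an $i$-node $(r,c)$ deletes only the steps of the path which meet $(r-1,c-1)$, and this is a turning point or endpoint of parity $i$. It is therefore neither $P$ nor $Q$, nor adjacent to either. So the steps at $P$ and $Q$ survive in $\la^{+i}$.
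\end{proof}

Removing dominoes from $\la$ for as long as possible leaves its \emph{core}, which is a staircase $(k,k-1,\dots,1)$. The number of dominoes removed is the \emph{weight} $w(\la)$. Suppose $\la$ has $n_0$ nodes of residue $0$ and $n_1$ of residue $1$, and that it has $s$ addable and $t$ removable $i$-nodes, where $i\in\{0,1\}$. The standard formulae $w(\la)=n_0-(n_0-n_1)^2$ and $s-t=1-i-2(n_i-n_{1-i})$ give
\begin{equation}\label{weight}
w(\la^{+i})=w(\la)-st\ls w(\la).
\end{equation}

Our last ingredient deals with partitions whose core is large compared with their weight; these lie in \emph{Rouquier blocks}.

\begin{lemma}\label{rouq}
If $\la$ is doubly-singular, with core $\delta=(k,k-1,\dots,1)$ and weight $w\ls k$, then $S^\la$ is reducible.
\end{lemma}

\begin{proof}
For partitions $\alpha,\beta$ with $|\alpha|+|\beta|\ls k$, form $\delta(\alpha,\beta)$ from $\delta$ by adding $\alpha_r$ horizontal dominoes to row $r$ and $\beta_r$ vertical dominoes to column $r$, for each $r$. The two kinds of domino do not meet. Partitions with a given core and weight are equinumerous with pairs of partitions whose total size is that weight \cite[\S2.7]{jk}, so every partition with core $\delta$ and weight at most $k$ has this form. Write $\la=\delta(\alpha,\beta)$. As $\la$ is doubly-singular, $\alpha$ and $\beta$ are both non-empty.

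Every removable node of a partition of this form has residue $k+1$. So a node of residue $k$ can be removed only after an adjacent node has been, and $E_kE_{k+1}$ acts on the class of the Specht module by removing a domino in all possible ways. Removing a domino amounts to removing a node from $\alpha$ or $\beta$. Hence
\[
\dim\,(E_kE_{k+1})^wS^{\delta(\alpha,\beta)}=\binom w{|\alpha|}\dim S^\alpha\dim S^\beta\dim S^\delta=\frac{w!\,\dim S^\delta}{H(\alpha)H(\beta)}.
\]

Let $\gamma$ be the partition whose parts are those of $\alpha$ together with those of $\beta$. Lengthening a row or a column of $\delta$ by $2m$ adds one node to each of the first $2m$ ladders beyond $\delta$, so $\la\reg=\delta(\gamma,\varnothing)$. If $S^\la$ were irreducible, it would be a quotient of $S^{\delta(\gamma,\varnothing)}$ by Theorem~\ref{regn}. The formula above and exactness would then give $H(\gamma)\ls H(\alpha)H(\beta)$. But merging the rows of $\alpha$ and $\beta$ shortens no hook, and it lengthens the hook which ends up at $(1,1)$. So $H(\gamma)>H(\alpha)H(\beta)$.
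\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\la$ be doubly-singular with $S^\la$ irreducible. It is enough to show that $\la_1,\la'_1<64p^2$, so suppose this fails. By Lemma~\ref{start}, choose $i$ such that $\la^{(0)}=\la^{+i}$ is doubly-singular, and put
\[
\la^{(j)}=\bigl(\la^{(j-1)}\bigr)^{+(i+j)}\qquad(j\gs1).
\]
All addable nodes of $\la^{(j)}$ have residue $i+j+1$, so these partitions strictly increase. They all contain $\la$, and their Specht modules are irreducible by Lemma~\ref{move}(a).

If $\la^{(j)}$ is doubly-singular, then so is $\la^{(j+1)}$, by Proposition~\ref{stay} applied to $\la^{(j)}$ and to its conjugate (conjugation preserves residues modulo $2$). So every $\la^{(j)}$ is doubly-singular. By \eqref{weight} the weights of the $\la^{(j)}$ are bounded, so their cores grow without bound. For large $j$ this contradicts Lemma~\ref{rouq}.
\end{proof}

\section{Some examples and remarks}\label{remarks}

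\subsection*{Two examples}

For $\la=(3,1^2)$, Lemma~\ref{start} leads to $\la^{+1}=(4,1^3)$, which has core $(2,1)$ and weight $2$. Lemma~\ref{rouq} applies with $\alpha=\beta=(1)$. Indeed, $S^{(4,1^3)}$ has dimension $20$, so it cannot be a quotient of $S^{(4,3)}$, which has dimension $14$.

For $\la=((2m)^2,(2m-2)^2,\dots,2^2)$, the partition $\la^{+0}$ is a staircase, so adding nodes reveals nothing. When $p=2$, Lemma~\ref{hook} with $e=4$ reveals nothing either, since $\la$ is a $4$-core. It is the dimension estimate in Claim~2 which shows that $S^\la$ is reducible for large $m$.

\subsection*{Comparison with earlier results}

Several of our auxiliary statements were known, and we have included proofs to keep the argument self-contained. Lemma~\ref{move}(a) goes back to Brundan and Kleshchev; for this and the inequality in \eqref{weight}, see \cite[Lemmas 3.13--3.15]{fl1}. For $e=2$, the ladder inequality in Lemma~\ref{move}(b) is \cite[Proposition 4.6]{fl1}, where it is obtained from Carter--Payne homomorphisms; see also \cite{f1}. Lemma~\ref{hook} is a consequence of the classification for $e>2$, which Berg \cite{b} has expressed in terms of rim hooks. Lemma~\ref{rouq} is contained in \cite[Corollary 3.7]{fl1}, where it is deduced from the decomposition numbers in \cite{jm1}.

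The two theorems used in \cite{f3} give more information than Theorem~\ref{main} asserts: they show that the partitions in question are $2p$-cores with $\la_1,\la'_1\ls4p-6$. Our argument gives the cruder bound $64p^2$, which we have not tried to optimise.

\end{document}
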